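\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathbb{F}}

\begin{document}

\title{Counting lines in cubes of symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kr\v{c}adinac, Pav\v{c}evi\'{c}, and Tabak showed that for all $m\ge 2$
and $n\ge 3$ there are two inequivalent $n$-dimensional group cubes of
Menon designs on $4^m$ points that are not difference cubes. We give a
short proof by counting repeated lines. It needs no induction, no
examination of small designs, and no isomorphism test for designs. The
same argument produces $4^{m-1}-1$ such cubes. At least $4^{m-1}-2$ of
them give $n$-dimensional Hadamard matrices with inequivalent slices.
\end{abstract}

\maketitle

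\section{Introduction}

A construction of de Launey~\cite{dL90} from 1990 turns a difference set
into an array of any dimension whose $2$-dimensional slices are incidence
matrices of symmetric designs. Kr\v{c}adinac, Pav\v{c}evi\'{c}, and
Tabak~\cite{KPT25} named these arrays \emph{difference cubes} and
introduced the wider class of \emph{group cubes}. Their main theorem
\cite[Theorem~4.3]{KPT25} provides two inequivalent non-difference group
cubes with parameters
\begin{equation}\label{par}
(v,k,\lambda)=\bigl(4^m,\,2^{m-1}(2^m-1),\,2^{m-1}(2^{m-1}-1)\bigr)
\end{equation}
for each $m\ge 2$ and each dimension $n\ge 3$. Autotopies of cubes have
since been studied in~\cite{KP24}, and Bahmanian and Suda~\cite{BS26}
proved that cubes of Menon designs on $u^2$ points exist whenever there is
a Hadamard matrix of order~$u$. We are not aware of another proof of the
theorem.

The proof in~\cite{KPT25} distinguishes cubes by the isomorphism types of
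their slices. Two switches are applied to a $(16,6,2)$ design, the new
blocks are checked to be difference sets, and the results are identified
among the three known designs with these parameters. A product
construction then lifts the three designs to infinite series. The argument
rests on these series remaining nonisomorphic, which is stated there
without proof.

In this paper we look at lines instead of slices. The lines of a group
cube over an abelian group reveal how many blocks of the underlying design
are translates of one another. It is therefore enough to vary this number,
and one formula does so for all~$m$ at once. Whether the designs are
isomorphic plays no role.

The ingredients of the formula are classical. We start from the difference
set of a quadratic bent function~\cite{OR76}, whose development is the
symplectic design of Block~\cite{RB65} and Kantor~\cite{WK75}, as
in~\cite{KPT25}. We then permute the rows in a part of its incidence
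matrix. This device is familiar from generalised Sylvester constructions
(see~\cite{VZZ22} and its references), and it includes the kind of switch
used in~\cite{KPT25}. Matrices whose rows are bent functions were studied
by Seberry and Zhang~\cite{SZ94}, following Adams and Tavares. Detecting
that a function is a composition by comparing its restrictions is an old
idea in switching theory~\cite{RA59}.

The paper is organised as follows. Section~\ref{sec2} contains the
definitions and the invariant. In Section~\ref{sec3} we bound the
invariant for difference cubes. In Section~\ref{sec4} we compute it for
group cubes, construct the designs, and obtain Theorem~\ref{main}, with
$4^{m-1}-1$ cubes in place of two. We then recover the consequence for
Hadamard matrices drawn in~\cite{KPT25}. Section~\ref{sec5} illustrates
the case $m=2$ and is not needed for the proofs.

\section{Definitions}\label{sec2}

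Let $0<\lambda<k<v$. A (symmetric) \emph{$(v,k,\lambda)$ design} consists
of $v$ subsets of size~$k$ of a $v$-set, called \emph{blocks}, any two of
which meet in $\lambda$ points. By Ryser's theorem~\cite{HR50}, the
transpose of an incidence matrix of such a design is again an incidence
matrix of a $(v,k,\lambda)$ design, so this agrees with the usual
definition. It is the only result we quote. A $k$-subset $D$ of a
group~$G$ of order~$v$ is a \emph{$(v,k,\lambda)$ difference set} if
$|D\cap gD|=\lambda$ for all $g\neq 1$. Equivalently, its translates $gD$
form a design, the \emph{development} of~$D$.

An \emph{$n$-cube} of order $v$ is a $\{0,1\}$-valued function of $n$
coordinates, each ranging over a set identified with $\{1,\ldots,v\}$.
Fixing all but two coordinates gives a matrix called a \emph{slice}. As
in~\cite{KPT25}, $\C^n(v,k,\lambda)$ is the set of $n$-cubes in which
every slice is an incidence matrix of a $(v,k,\lambda)$ design. Two cubes
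are \emph{equivalent} if one is obtained from the other by permuting the
values of each coordinate and reordering the coordinates.

Fixing all coordinates except the $j$-th gives a $\{0,1\}$-vector, a
\emph{line in direction~$j$}, which we identify with its support. Let
$\mu_j(C)$ be the largest number of times that one vector occurs among the
$v^{n-1}$ lines of~$C$ in direction~$j$. Permuting the values of the
$j$-th coordinate changes all these vectors in the same way, and permuting
the values of another coordinate only reorders them. Hence the multiset
$$\{\mu_1(C),\ldots,\mu_n(C)\}$$
is the same for equivalent cubes.

\section{Difference cubes}\label{sec3}

Write $[P]=1$ if the statement $P$ holds, and $[P]=0$ if it does not. The
\emph{difference cube} of a difference set $D$ in a group~$G$, not
necessarily abelian, is
$$C(g_1,\ldots,g_n)=[g_1\cdots g_n\in D],\qquad g_1,\ldots,g_n\in G.$$
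A cube is \emph{non-difference} if no difference cube, over any group, is
equivalent to it.

\begin{proposition}\label{dif}
A difference cube has $\mu_1\ge v^{n-2}$ and $\mu_n\ge v^{n-2}$.
\end{proposition}

\begin{proof}
The lines in direction $1$ are right translates of~$D$, and those in
direction $n$ are left translates. In either case the $v^{n-1}$ lines
take at most $v$ values.
\end{proof}

\section{Group cubes}\label{sec4}

Suppose that every block of a $(v,k,\lambda)$ design
$\D=\{B_1,\ldots,B_v\}$ on a group $G$ is a $(v,k,\lambda)$ difference
set. The \emph{group cube} of $\D$ has entries $[g_2\cdots g_n\in B_i]$.
We only need abelian groups, so we write it additively:
\begin{equation}\label{gcube}
C(i,g_2,\ldots,g_n)=[g_2+\ldots+g_n\in B_i].
\end{equation}
This cube lies in $\C^n(v,k,\lambda)$, as observed
in~\cite[Theorem~4.1]{KPT25}. Indeed, up to transposition its slices are
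$([y+z+g\in B_i])_{y,z}$ and $([z+g\in B_i])_{i,z}$ with $g$ fixed, and
these are incidence matrices of the development of $B_i$ and of~$\D$.

Let $\tau(\D)$ be the largest number of blocks of $\D$ that are translates
of one another.

\begin{proposition}\label{inv}
Let $G$ be abelian and $n\ge 3$. The equivalence class of the
cube~\eqref{gcube} determines $\tau(\D)$. If $\tau(\D)<v$, the cube is
non-difference.
\end{proposition}

\begin{proof}
A line in direction $j\ge 2$ is a set $B_i-g$, where $g$ is the sum of the
$n-2$ fixed group elements. Each pair $(i,g)$ arises $v^{n-3}$ times, and
the $v$ translates of a difference set are distinct. Thus a subset of $G$
occurs as a line $v^{n-3}$ times for each block of which it is a
translate, and
$$\mu_2=\ldots=\mu_n=\tau(\D)\,v^{n-3}.$$
This value fills more than half of the multiset $\{\mu_1,\ldots,\mu_n\}$,
which proves the first claim. If $\tau(\D)<v$, at most one $\mu_j$ reaches
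$v^{n-2}$, and the second claim follows from Proposition~\ref{dif}.
\end{proof}

It remains to find designs with different values of~$\tau$. Let $m\ge 2$
and take the parameters~\eqref{par}. On $W=\F_2^{2m-2}$ put
$$q(x)=x_1x_2+x_3x_4+\ldots+x_{2m-3}x_{2m-2}.$$
Since $q(x+d)+q(x)=d_2x_1+d_1x_2+\ldots+q(d)$, we have that
\begin{equation}\label{der}
x\mapsto q(x+c)+q(x+c')\ \text{ is affine and nonconstant for }c\neq c'.
\end{equation}
On $G=\F_2\times\F_2\times W$ put $Q(s,t,x)=st+q(x)$, and let $D$ be the
support of~$Q$. The function $Q$ is the dot product of two vectors
in~$\F_2^m$, so $|D|=(2^m-1)2^{m-1}=k$.

For $2\le r\le v/4=|W|$, choose a permutation $\pi$ of $W$ moving exactly
$r$ points, for instance an $r$-cycle. Let $\D_r$ consist of the supports
$B_{a,b,c}$ of the functions
\begin{equation}\label{blocks}
f_{a,b,c}(s,t,x)=(s+a)(t+b)+q\bigl(x+\pi^{bt}(c)\bigr),\qquad (a,b,c)\in G.
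\end{equation}
Here $\pi^{bt}$ is $\pi$ if $b=t=1$, and the identity otherwise.

\begin{proposition}\label{des}
The family $\D_r$ is a $(v,k,\lambda)$ design, its blocks are
$(v,k,\lambda)$ difference sets in~$G$, and $\tau(\D_r)=v-2r$.
\end{proposition}

\begin{proof}
Put $d=b\,(c+\pi(c))$, so that $\pi^{bt}(c)=c+td$. Then $B_{a,b,c}$ is the
preimage of $D$ under the affine bijection
$$(s,t,x)\mapsto(s+a,\;t+b,\;x+c+td),$$
and so it has $k$ elements. Since $2(k-\lambda)=v/2$, two blocks meet in
$\lambda$ points if the sum of their functions is \emph{balanced}, i.e.\
takes the values $0$ and $1$ equally often. For $(a,b,c)\neq(a',b',c')$
this sum is, up to a constant,
$$(b+b')s+(a+a')t+q\bigl(x+\pi^{bt}(c)\bigr)+q\bigl(x+\pi^{b't}(c')\bigr).$$
If $b\neq b'$, it is balanced in $s$ for each fixed $(t,x)$. If $b=b'$ and
$c\neq c'$, it is balanced in $x$ for each fixed $(s,t)$, by~\eqref{der}.
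In the remaining case it equals~$t$. Hence $\D_r$ is a design.

The same computation with $\pi$ the identity shows that the translates of
$D$ form a design. Thus $D$ is a difference set, and so are its preimages
under affine bijections, including all blocks of~$\D_r$.

Finally, write functions $G\to\F_2$ in the unique way as sums of
squarefree monomials, and call a function \emph{mixed} if some monomial
$tx_i$ occurs. Translates of $Q$ are not mixed. If $d=0$, then $f_{a,b,c}$
is a translate of~$Q$. If $d\neq 0$, it is mixed by~\eqref{der}, because
$$q(x+c+td)=q(x+c)+t\bigl(q(x+c+d)+q(x+c)\bigr).$$
Now $d\neq 0$ means that $b=1$ and $\pi(c)\neq c$, which holds for $2r$
triples $(a,b,c)$. So exactly $v-2r$ blocks are translates of~$D$. These
are at least half of all blocks, and therefore $\tau(\D_r)=v-2r$.
\end{proof}

Let $C_r$ be the $n$-dimensional group cube of~$\D_r$. For
$r=2,\ldots,4^{m-1}$ the numbers $v-2r$ are distinct and smaller than~$v$.
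By Proposition~\ref{inv}, the cubes $C_r$ are inequivalent and
non-difference. We have proved the main result.

\begin{theorem}\label{main}
Let $m\ge 2$ and $n\ge 3$. There are at least $4^{m-1}-1\ge 3$ pairwise
inequivalent non-difference group cubes in
$$\C^n\bigl(4^m,\,2^{m-1}(2^m-1),\,2^{m-1}(2^{m-1}-1)\bigr).$$
\end{theorem}

Two rows of a slice of $C_r$ differ in $v/2$ positions. Replacing $0$ by
$-1$ thus gives a \emph{proper $n$-dimensional Hadamard matrix}~$H_r$,
that is, an array whose slices are all Hadamard matrices. It is noted
in~\cite{KPT25} that the two cubes constructed there give such matrices
with inequivalent slices. The next proposition shows the same for
$4^{m-1}-2\ge 2$ of the cubes~$C_r$.

\begin{proposition}\label{had}
If $2\le r<4^{m-1}$, then $H_r$ has two slices that are inequivalent under
permutations and negations of rows and columns, even if transposition is
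allowed.
\end{proposition}

\begin{proof}
We use Kantor's \emph{symmetric difference property}~\cite{WK75} of a
matrix over~$\F_2$: the sum of any three rows is a row or the complement
of a row. Permuting or complementing rows and columns preserves this
property. It is therefore enough to find a slice of $C_r$ that is a
symmetric matrix with the property, and another slice without it.

Fix the first coordinate, vary the next two, and set any others to~$0$.
The slice is the symmetric matrix $(f(y+z))_{y,z}$, where $f$ is one of
the functions~\eqref{blocks}. As $f$ has degree~$2$, the sum
$$f(y+z)+f(y'+z)+f(y''+z)+f(y+y'+y''+z)$$
does not depend on~$z$. So this slice has the property.

Next, vary the first two coordinates and set the others to~$0$. The rows
are now the functions~\eqref{blocks}, among them $Q=f_{0,0,0}$. Fix a
mixed row~$f$ and let $h$ run through the $v-2r$ rows that are not mixed.
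The sums $f+Q+h$ are mixed, and no two of them are equal or complementary,
since the sum of two different rows is balanced. There are only
$2r<v-2r$ mixed rows, so one of these sums is neither a row nor the
complement of a row.
\end{proof}

\section{Small examples}\label{sec5}

Let $A=(q(x+c))_{c,x\in W}$, let $A'=(q(x+\pi(c)))_{c,x\in W}$ be the same
matrix with permuted rows, and let $J$ be the all-ones matrix. With $(a,b)$
and $(s,t)$ in the order $00,10,01,11$, the functions~\eqref{blocks} are
the rows of
$$\left(\begin{array}{cccc}
A & A & A & J-A\\
A & A & J-A & A\\
A & J-A & A' & A'\\
J-A & A & A' & A'
\end{array}\right).$$
For $m=2$, both $A$ and $A'$ are permutation matrices of order~$4$, and a
transposition $\pi$ performs a $4\times 4$ switch as in~\cite{KPT25}. In
dimension~$3$ the cubes $C_2$, $C_3$, $C_4$ have $\mu_2=\mu_3=12$, $10$,
$8$, respectively, whereas a difference cube has $\mu_1,\mu_3\ge 16$. The
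computer search reported in~\cite[Section~5]{KPT25} found nine
non-difference group $3$-cubes over $\F_2^4$, so the bound of
Theorem~\ref{main} is not sharp even for this one group.

\end{document}
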